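\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}.\ }{\hfill$\Box$\par\medskip}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\dist{\stackrel{d}{=}}
\def\lcx{\le_{\rm cx}}
\def\licx{\le_{\rm icx}}
\def\Zhat{\widehat Z}
\def\Yhat{\widehat Y}
\def\Dhat{\widehat D}
\def\Dtil{\widetilde D}
\def\xstar{x^*}

\title{\small\bf SHORTEST REMAINING PROCESSING TIME QUEUES\\ WITH MANY SERVERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the stationary M/G/$n$ queue under the Shortest Remaining Processing
Time (SRPT) policy. For every $n$, every stable load and every service time
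distribution, the number of jobs is the sum of a Poisson variable and an
independent variable that is dominated in convex order by the number of
waiting jobs. It follows that deterministic service times are the worst case
for SRPT. We use the decomposition to find the limit of the queue in the
Halfin--Whitt regime. The limit has three forms, according as the mean residual
service time tends to zero, to a positive constant, or to infinity. In the
first and last cases its marginal law is explicit and does not otherwise depend
on the service times. Finally, we show that SRPT does not asymptotically
minimize the mean waiting time in this regime, even for exponential service
times. For lighter tails it misses the optimum by an unbounded factor.
\end{abstract}

\section{Introduction}

In a queue with $n$ identical servers, the Shortest Remaining Processing Time
(SRPT) policy always serves the $n$ jobs that are closest to completion,
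preempting others when necessary. Thus, if $Z(t)$ jobs are present at time $t$,
the $Q(t)=(Z(t)-n)^+$ jobs with the largest residual service times are waiting.
We ask how large $Q$ is, and whether another policy can make it much smaller.

For one server these questions are well understood. Schrage \cite{Sch} proved
that no policy has fewer jobs than SRPT at any time. Gromoll, Kruk and Puha
\cite{GKP} found the diffusion limit in heavy traffic. There the number of jobs
is the workload divided by the largest possible service time $\xstar$, and it
vanishes if $\xstar=\infty$. Finer limits for $\xstar=\infty$ are due to Puha
\cite{Puha} and Ji and Puha \cite{JP} for light tails, and to Banerjee,
Budhiraja and Puha \cite{BBP} for regularly varying tails. For the stationary
mean, Lin, Wierman and Zwart \cite{LWZ} found heavy traffic growth rates, and
Wierman, Harchol-Balter and Osogami \cite{WHO} gave bounds that are nearly
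insensitive to the service time distribution.

Much less is known for several servers. Grosof, Scully and Harchol-Balter
\cite{GSH} showed, under a tail condition, that SRPT is asymptotically optimal
when $n$ is fixed and the traffic intensity $\rho$ tends to one. This work and
its extensions \cite{SGH,HS} compare the system with one fast server, at the
price of an error of order $n\log(1/(1-\rho))$ in the mean number of jobs.
Grosof \cite{Gro} posed the case of intermediate loads as an open problem. Since
then, Wang and Grosof \cite{WG} have given lower bounds for arbitrary policies,
and Grosof and Hurtado-Lange \cite{GH} have shown that for $n\ge2$ a small
modification of SRPT strictly improves it. Dong and Ibrahim \cite{DI} let
$n\to\infty$ in an overloaded SRPT queue with abandonment and found its first
order behavior.

The standard heavy traffic regime for a large system is that of Halfin and Whitt
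\cite{HW}, in which the offered load is $r^2$ and there are about $r^2+\beta r$
servers. Limits for first-come first-served queues in this regime were found by
Jelenkovi\'c, Mandelbaum and Mom\v{c}ilovi\'c \cite{JMM} for deterministic
service times and by Reed \cite{Reed} for general ones. We know of no
corresponding result for SRPT. The comparison with one fast server does not help
here: its error is of order $r^2\log r$, whereas $Q$ turns out to be of order
$r$.

In this paper we determine the Halfin--Whitt limit of the stationary M/G/$n$
SRPT queue. Let $v$ be a service time, with $\E v=1$. Let $N,N_1,N_2,\dots$ be
independent standard normal variables and put $\ell(z)=\E(N-z)^+$. Write $Z^r$
for the stationary number of jobs when the arrival rate is $r^2$ and there are
$n^r=r^2+\beta r+o(r)$ servers, where $\beta>0$.

\begin{theorem}\label{thm:intro}
Suppose that $\E[v-x\mid v>x]\to m\in[0,\infty]$ as $x\uparrow\xstar$. Then
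$(Z^r-n^r)/r$ converges in distribution, with all moments, to $N-\beta+D^*$,
where $D^*$ is independent of $N$ and
$$
D^*\dist\begin{cases}
\sup_{k\ge0}\sum_{i=1}^k(N_i-\beta),&\text{if }m=0,\\[2pt]
\beta+\ell^{-1}(\beta),&\text{if }m=\infty.
\end{cases}
$$
If $0<m<\infty$, then $D^*$ is given by the recursion \eqref{eq:rec}, and its
mean lies strictly between the means in these two cases. In all cases
$\E Q^r/r\to\E D^*$.
\end{theorem}

This is the one-dimensional case of Theorem \ref{thm:limit}. The case $m=0$
includes all bounded distributions and Gaussian tails. The case $0<m<\infty$
includes all gamma and phase-type distributions. The case $m=\infty$ includes
the lognormal and Pareto distributions, and the variance may be infinite.

The three cases arise as follows. A job that waits at time $t$ with residual
service time $w$ shows up at time $t+w$ as a job that an infinite-server queue
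would no longer hold. If $m=0$, the waiting jobs all have nearly the same $w$.
Congestion is then replayed after a fixed delay, which leads to Lindley's
recursion. If $m=\infty$, the values of $w$ are widely spread and only the
average congestion returns.

The proof rests on an exact decomposition, Theorem \ref{thm:dec}, which holds
for every $n$, every $\rho<1$ and every service time distribution. It implies
that the M/D/$n$ queue maximizes $Q$ in the increasing convex order, and it
gives a lower bound on $\E Q$ that depends only on $n$ and $\rho$. These bounds
are multiserver counterparts of those in \cite{WHO}, and they are informative at
intermediate loads. For example, with ten servers and $\rho=0.8$ they place the
mean sojourn time between $1.07$ and $1.12$, whatever the distribution of $v$.

Theorem \ref{thm:intro} also bears on optimality. As $\beta\downarrow0$, the
limit of $\E Q^r/r$ grows like $1/(2\beta)$ if $m=0$, but only like
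$\sqrt{2\log(1/\beta)}$ if $m=\infty$. In Theorem \ref{thm:opt} we show that
whenever $\xstar=\infty$, other policies come arbitrarily close to the value for
$m=\infty$, and that no policy improves on the order $\sqrt{\log(1/\beta)}$. So
the heavy traffic optimality of SRPT fails with many servers, already in the
M/M/$n$ queue. For Gaussian tails the ratio of its mean waiting time to the
optimum is unbounded.

Section \ref{sec:model} describes the model, Section \ref{sec:results} states
the three main theorems, and Section \ref{sec:proofs} proves them.

\subsection{Notation}

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $a^+$ and
$a^-$ for the positive and negative parts. Integrals without limits are over
$\R$. The symbols $\dist$ and $\Rightarrow$ denote equality and convergence in
distribution. For processes, $\Rightarrow$ refers to the Skorohod topology. We
write $X\lcx X'$ if $\E g(X)\le\E g(X')$ for all convex $g$, and $X\licx X'$ if
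this holds for all nondecreasing convex $g$. For variables with values in
$\{0,1,\dots\}$, the latter is equivalent to $\E(X-c)^+\le\E(X'-c)^+$ for all
integers $c\ge0$. If $X\licx X'$ and the means are finite and equal, then
$X\lcx X'$. The time argument of a stationary process is often omitted.

\section{Stochastic Model for a Many-Server SRPT Queue}\label{sec:model}

\paragraph{Stochastic primitives.}
Job $j$ arrives at time $T_j$ and has service time $v_j$. The pairs $(T_j,v_j)$
are the points of a Poisson process on $\R\times(0,\infty)$ with intensity
$\lambda\,dt\,\nu(dv)$, where $\nu$ is a probability measure with mean one and
$\rho=\lambda/n\in(0,1)$. Any other finite mean reduces to this one by a change
of time unit, with $\lambda$ read as the offered load. For $x\in\R$ let
$$
\bar F(x)=\nu((x,\infty)),\qquad H(x)=\int_x^\infty\bar F(y)\,dy.
$$
Let $\xstar=\sup\{x:\bar F(x)>0\}$. For $0\le x<\xstar$, the mean residual
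service time is $\mu(x)=H(x)/\bar F(x)$.

\paragraph{Evolution of the residual service times.}
Of the $Z(t)$ jobs present at time $t$, the $Z(t)\wedge n$ with the smallest
residual service times are in service, ties going to the earlier arrival. Their
residual service times decrease at rate one, and a job departs when its residual
service time reaches zero. The other $Q(t)=(Z(t)-n)^+$ jobs wait. Unless stated
otherwise the queue is in its stationary regime, which is constructed in Lemma
\ref{lem:stat}.

\paragraph{The infinite-server queue.}
If job $j$ never waited, it would depart at time $\sigma_j=T_j+v_j$. Let
$$
Y(t,s)=\#\{j:T_j\le t,\ \sigma_j>s\},\qquad Y(s)=Y(s,s).
$$
Then $Y(t,s)$ is Poisson with mean $\lambda H(s-t)$, and $Y(\cdot)$ is the
number of jobs in an infinite-server queue with the same arrivals. We have
$$
Z(s)=Y(s)+D(s),
$$
where $D(s)$ counts the jobs with $\sigma_j\le s$ that are still present at time
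$s$. Writing a many-server queue as an infinite-server queue plus a correction
follows Reed \cite{Reed}.

\section{Decomposition and Limit Theorems}\label{sec:results}

Let $S_0=0,S_1,\dots$ be a random walk whose steps are distributed as $Y-n$, and
let $M=\sup_kS_k$.

\begin{theorem}\label{thm:dec}
For every $n$, $\lambda<n$ and $\nu$, the following hold.
\begin{enumerate}
\item[(i)] $Y(0)$ and $D(0)$ are independent, and $D\lcx Q$.
\item[(ii)] $Q\licx M$. If the service times are deterministic, then $Q\dist M$.
\item[(iii)] $\E Q$ is at least the unique $z\ge0$ satisfying $z=\E(Y-n+z)^+$.
\end{enumerate}
\end{theorem}

Now fix $\nu$ and consider a sequence of systems indexed by $r\to\infty$, with
\begin{equation}\label{eq:HW}
\lambda^r=r^2\qquad\text{and}\qquad
\beta^r=\frac{n^r-r^2}{r}\to\beta\in(0,\infty).
\end{equation}
Time is not rescaled. Put
$$
\Zhat^r=\frac{Z^r-n^r}{r},\qquad \Yhat^r=\frac{Y^r-r^2}{r},\qquad
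\Dhat^r=\frac{D^r}{r},
$$
so that $\Zhat^r=\Yhat^r-\beta^r+\Dhat^r$. For the limit theorem we assume that
\begin{equation}\label{eq:mrl}
\lim_{x\uparrow\xstar}\mu(x)=m\in[0,\infty].
\end{equation}
If $\xstar<\infty$, this holds automatically with $m=0$.

The limit is built from an operator $\Psi_m$ acting on nonnegative stationary
processes $f$. In the two extreme cases,
$$
\Psi_0f=f\qquad\text{and}\qquad\Psi_\infty f\equiv\E f(0).
$$
For $0<m<\infty$ the operator acts path by path. A {\em control} is a
measurable $a:\R\to[0,1]$ with compact support, and we write
$\bar a(t)=\int_t^\infty a$. For bounded measurable $f\ge0$ with compact
support, set $\Psi_mf=V_f'$, where
\begin{equation}\label{eq:V}
V_f(s)=\sup_a\Big\{\int af-e^{-s/m}J(a)\Big\},\qquad
J(a)=\int e^{t/m}\big(e^{\bar a(t)/m}-1\big)\,dt.
\end{equation}
Lemma \ref{lem:exp} shows that the derivative exists and is monotone in $f$. For
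measurable $f:\R\to[0,\infty]$, let $\Psi_mf$ be the increasing limit, as
$L\to\infty$, of
$$
\Psi^L_mf(s)=\Psi_m\big((f\wedge L)1_{[s-L,s+L]}\big)(s).
$$
For $m\in\{0,\infty\}$ we put $\Psi_m^Lf=\Psi_m(f\wedge L)$.

Let $G$ be a continuous, centered, stationary Gaussian process with covariance
function $H(|t|)$. If $\xstar=\infty$, let $G_0,G_1,\dots$ be independent copies
of $G$. If $\xstar<\infty$, let $G_i(t)=G(t-i\xstar)$. In both cases, for fixed
$t$ the $G_i(t)$ are independent standard normal variables. For $i,k\ge0$ define
\begin{equation}\label{eq:rec}
D_i^0=0,\qquad D_i^{k+1}=\Psi_m\big((G_{i+1}-\beta+D_{i+1}^k)^+\big).
\end{equation}
These processes increase with $k$. Set
$$
D^*=\lim_{k\to\infty}D_0^k\qquad\text{and}\qquad Z^*=G_0-\beta+D^*.
$$
For each $t$, $D^*(t)$ is independent of $G_0(t)$.

If $m=0$, then $D^*(t)=\sup_{k\ge0}\sum_{i=1}^k(G_i(t)-\beta)$. By Spitzer's
identity \cite{Asm} its mean is
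$$
\varphi_0(\beta)=\sum_{k\ge1}k^{-1/2}\ell(\beta\sqrt k).
$$
If $m=\infty$, then $D^*$ is the constant $z$ that solves $z=\E(N-\beta+z)^+$.
Since $\E(N-\beta+z)^+=z-\beta+\ell(z-\beta)$, this constant is
$$
\varphi_\infty(\beta)=\beta+\ell^{-1}(\beta).
$$

\begin{theorem}\label{thm:limit}
Assume \eqref{eq:HW} and \eqref{eq:mrl}. Then $\E D^*(0)<\infty$, and the
finite-dimensional distributions of $(\Zhat^r,\Dhat^r)$ converge to those of
$(Z^*,D^*)$, together with all moments. Moreover $\E Q^r/r\to\E D^*(0)$. If
$0<m<\infty$, then $\varphi_\infty(\beta)<\E D^*(0)<\varphi_0(\beta)$.
\end{theorem}

In particular, both bounds of Theorem \ref{thm:dec} are asymptotically sharp.
The upper bound is attained in the limit whenever $m=0$, and the lower bound
whenever $m=\infty$.

To discuss optimality, we allow any policy that serves each job at a rate in
$[0,1]$, with total rate at most $n$. It may use the service times of the jobs
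that have arrived, and it may randomize. It must have a regime that is jointly
stationary with the arrivals and in which the state at each time is independent
of later arrivals. Its {\em cost} is $\E Z-\lambda$. By Little's law this is
$\lambda$ times the mean waiting time, where a job's waiting time is its sojourn
time minus its service time. The cost of SRPT is $\E Q$. Let ${\rm OPT}^r$ be
the infimum of the cost in the $r$th system, and define $\gamma>0$ by
$\gamma^2=\int_0^1\int(v\wedge u)^2\,\nu(dv)\,du$.

\begin{theorem}\label{thm:opt}
Assume \eqref{eq:HW} and $\xstar=\infty$. Then
$$
\gamma\,\varphi_\infty(\beta/\gamma)\le\liminf_{r\to\infty}\frac{{\rm OPT}^r}r
\le\limsup_{r\to\infty}\frac{{\rm OPT}^r}r\le\varphi_\infty(\beta).
$$
If also \eqref{eq:mrl} holds with $m<\infty$, then
$\liminf_r\E Q^r/{\rm OPT}^r>1$.
\end{theorem}

As $\beta\downarrow0$ we have $\varphi_0(\beta)\sim1/(2\beta)$ and
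$\varphi_\infty(\beta)\sim\sqrt{2\log(1/\beta)}$. So for unbounded service times
the optimal cost, on scale $r$, has order $\sqrt{\log(1/\beta)}$. SRPT achieves
this order if $m=\infty$ and misses it by an unbounded factor if $m=0$. We do
not determine the exact limit of ${\rm OPT}^r/r$.

\section{Proofs}\label{sec:proofs}

Section \ref{sec:map} introduces a map $\Psi$ for which $D=\Psi Q$, and Section
\ref{sec:dec} uses it to prove Theorem \ref{thm:dec}. Section \ref{sec:maplim}
relates $\Psi$ to $\Psi_m$. Theorems \ref{thm:limit} and \ref{thm:opt} are
proved in Sections \ref{sec:main} and \ref{sec:opt}.

We use three standard facts. First, the supremum of a random walk with step mean
$-\theta<0$ and step variance $s^2$ has mean at most $s^2/(2\theta)$ (Kingman's
bound; see \cite{Asm}). Second, $\E\rho^{-(Y-n)}=e^{n-\lambda}\rho^n\le1$, so
$\rho^{-S_k}$ is a supermartingale and
\begin{equation}\label{eq:tail}
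\P(M\ge y)\le\rho^{\,y},\qquad y\ge0.
\end{equation}
Third, given $Y(0)$, the variable $Y(t)$ is a binomial thinning of $Y(0)$ with
retention probability $H(|t|)$, plus an independent Poisson variable. This is
the transition law over time $-\log H(|t|)$ of an M/M/$\infty$ queue with unit
service rate, which is reversible with spectral gap one. Hence, whenever
$\E g(Y)^2<\infty$,
\begin{equation}\label{eq:cov}
|\Cov(g(Y(0)),g(Y(t)))|\le H(|t|)\Var g(Y).
\end{equation}

\subsection{The Delay Map}\label{sec:map}

An {\em input} is a locally bounded measurable function $q:\R\to\{0,1,\dots\}$,
which may depend on the arrivals. It is {\em stationary} if $q(t)$ is a fixed
measurable function of the Poisson process shifted by $t$.

Suppose first that $q$ vanishes before some time $t_0$. We define {\em marks}
$d_1(t)\ge d_2(t)\ge\cdots$. For $t\le t_0$ they are the numbers $\sigma_j$ with
$T_j\le t$, in decreasing order. After $t_0$, the number $\sigma_j$ is inserted
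into the list at time $T_j$, and between arrivals
$$
d_k'(t)=1_{\{k\le q(t)\}}.
$$
This motion preserves the order of the list. Each $d_k$ is right continuous and
nondecreasing, with limits $-\infty$ and $\infty$. Let
$K(t,s)=\#\{k:d_k(t)>s\}$, which is finite.

Put $\xi_k(s)=0$ if $d_k$ jumps over $s$, meaning that
$d_k(T_j-)\le s<d_k(T_j)$ for some $j$, and put $\xi_k(s)=1$ otherwise. An
arrival with $\sigma_j>s$ makes exactly one $d_k$ jump over $s$, and an arrival
with $\sigma_j\le s$ makes none. Therefore
\begin{equation}\label{eq:KY}
K(t,s)-Y(t,s)=\sum_{k\le K(t,s)}\xi_k(s).
\end{equation}
The set $\{\xi_k=1\}$ is the union of the intervals swept out by $d_k$ between
arrivals. So for measurable $g\ge0$, a change of variables gives
\begin{equation}\label{eq:change}
\int g(s)\xi_k(s)\,ds=\int g(d_k(t))1_{\{k\le q(t)\}}\,dt.
\end{equation}
Define the {\em delay map} by
$$
\Psi q(s)=\sum_{k\ge1}\xi_k(s)=\sup_t\,[K(t,s)-Y(t,s)].
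$$
If $q$ vanishes after $t$, the supremum is attained at $t$. Also
$\Psi q\le\sup q$, because $\xi_k\equiv0$ for $k>\sup q$. Increasing $q$
increases all the marks, so
$$
q\le q'\quad\text{implies}\quad\Psi q\le\Psi q'.
$$
For an arbitrary input we may therefore define $\Psi q=\sup_I\Psi(q1_I)$, the
supremum being over bounded intervals. This agrees with the first definition and
is again monotone.

\begin{lemma}\label{lem:convex}
Let $c\ge0$ be an integer. If the input $q$ has compact support, then
$\int(\Psi q-c)^+\le\int(q-c)^+$. If $q$ is stationary, then
$\E(\Psi q(0)-c)^+\le\E(q(0)-c)^+$.
\end{lemma}

\begin{pf}
We have $(\Psi q-c)^+\le\sum_{k>c}\xi_k$, and \eqref{eq:change} with $g=1$ gives
the first claim. If $q$ is stationary, apply this to $q1_{[-L,T+L]}$, which
dominates $q1_{[s-L,s+L]}$ for $s\in[0,T]$. Taking expectations,
$$
T\,\E\big(\Psi(q1_{[-L,L]})(0)-c\big)^+\le(T+2L)\,\E(q(0)-c)^+.
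$$
Divide by $T$, and let $T\to\infty$ and then $L\to\infty$.
\end{pf}

The next lemma is a formula of Hopf--Lax type for $U(t,s)=\sum_k(d_k(t)-s)^+$.
It is needed only when $0<m<\infty$.

\begin{lemma}\label{lem:var}
If the input $q$ vanishes outside $[-L,L]$, then
$$
U(L,s)=\inf_a\Big\{\int(1-a)q+\sum_{T_j\le L}\big(\sigma_j-s+\bar a(T_j)\big)^+\Big\},
$$
where the infimum is over the controls that vanish outside $[-L,L]$.
\end{lemma}

\begin{pf}
Let $y(t)=s-\bar a(t)$, so that $y'=a$. At time $-L$ the function $U(t,y(t))$
equals $\sum_{T_j\le-L}(\sigma_j-y(T_j))^+$, and at each later $T_j$ it jumps by
$(\sigma_j-y(T_j))^+$. Between arrivals it is Lipschitz. With $K=K(t,y(t))$, its
derivative is almost everywhere
\begin{equation}\label{eq:der}
(q\wedge K)-aK\le(1-a)q.
\end{equation}
Integrating shows that $U(L,s)$ is at most the infimum.

With the convention $d_0=\infty$, equality holds in \eqref{eq:der} if $a=0$ when
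$y<d_q$ and $a=1$ when $y\ge d_q$. If $q$ is a step function, such a path $y$
can be built backward from $y(L)=s$. Indeed, on an interval without arrivals on
which $q\ge1$ is constant, $d_q$ has slope one. Going backward, keep $y$
constant while $y<d_q$, and give it slope one once $y\ge d_q$. Where $q=0$, keep
$y$ constant. This proves the formula for step functions. Changing $q$ on a set
of measure $\delta$ changes each mark by at most $\delta$, so the general case
follows by approximation with uniformly bounded step functions.
\end{pf}

\subsection{Proof of the Decomposition Theorem}\label{sec:dec}

By {\em system $t_0$} we mean the queue that has infinitely many servers up to
time $t_0$, and $n$ servers using SRPT afterwards. Its processes carry the
subscript $[t_0]$.

\begin{lemma}\label{lem:stat}
The SRPT queue has a stationary version on $\R$, whose empty times are unbounded
in both directions. It coincides with system $t_0$ from its first empty time in
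$[t_0,\infty)$ onward.
\end{lemma}

\begin{pf}
Choose $x_0$ with $\lambda+n\lambda H(x_0)<n$. Let $W$ be the workload and $w$
the largest residual service time. Arrivals increase $W+n(w-x_0)^+$ at mean rate
at most $\lambda+n\lambda H(x_0)$. Service decreases it at rate at least $n$,
except on the set of states $\{Z<n,\ w\le x_0\}$. On that set it is bounded, and
the queue empties within time $x_0$ with probability at least
$e^{-\lambda x_0}$. Hence busy cycles have finite mean, which gives the first
claim.

For the second, list the residual service times of a queue in decreasing order
and pad the list with zeros. Suppose that two SRPT queues have the same arrivals
and that the first list is termwise at most the second. Then the first queue has
no more waiting jobs than the second. So whenever the $k$th entry of the second
list is decreasing, the $k$th entry of the first is decreasing or zero. Arrivals
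also preserve the inequality, so it persists. At time $t_0$ the stationary queue
dominates system $t_0$ in this sense. Hence system $t_0$ is empty whenever the
stationary queue is empty at a time in $[t_0,\infty)$.
\end{pf}

In particular, for each $s$, almost surely $Z_{[t_0]}(s)=Z(s)$ for all
sufficiently negative $t_0$.

\begin{lemma}\label{lem:D}
For $t_0\le s\le t_1$ we have $D_{[t_0]}(s)=\Psi(Q_{[t_0]}1_{[t_0,t_1]})(s)$,
and this variable is independent of $Y(s)$. In the stationary queue,
$D=\Psi Q$, and $D(s)$ is independent of $Y(s)$.
\end{lemma}

\begin{pf}
Consider system $t_0$. At time $t$, give a job with residual service time $w>0$
the mark $t+w$, and give a departed job its departure time as a mark. The mark
of job $j$ starts at $\sigma_j$, increases at rate one while the job waits, and
is otherwise constant. After $t_0$ the waiting jobs hold the $Q_{[t_0]}(t)$
largest marks. So up to time $t_1$ these are the marks generated by the input
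$Q_{[t_0]}1_{[t_0,t_1]}$. For $s\le t_1$, the difference $K(t_1,s)-Y(t_1,s)$
counts the jobs with $\sigma_j\le s$ that have not departed by time $s$. This
proves the identity.

Fix $s$, and call a job {\em live} at time $t\le s$ if it is present and its
mark is at most $s$. A live job has a strictly smaller residual service time
than any present job that is not live. So the live jobs are scheduled by SRPT as
if no other jobs existed. Since marks never decrease, a job that ceases to be
live does so for good, and a job with $\sigma_j>s$ is never live. It follows
that the evolution of the live jobs is a function of the Poisson points with
$\sigma_j\le s$. So is $D_{[t_0]}(s)$, which is the number of jobs that cease to
be live without departing. On the other hand, $Y(s)$ is a function of the points
with $\sigma_j>s$. The two variables are therefore independent.

The stationary statements follow by letting $t_0\to-\infty$, along empty times
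for the identity and along integers for the independence.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:dec}]
Let $D_T$ and $Q_T$ be the values of $D_{[0]}$ and $Q_{[0]}$ at an independent
time that is uniform on $[0,T]$. They have finite means. By Lemmas
\ref{lem:convex} and \ref{lem:D},
$$
D_T\licx Q_T\qquad\text{and}\qquad Q_T\dist(D_T+S_1)^+,
$$
where the random walk is taken independent of the queue. The map
$X\mapsto(X+S_1)^+$ preserves $\licx$. Iterating it $k$ times gives
$$
Q_T\licx\max\{0,S_1,\dots,S_{k-1},S_k+Q_T\}.
$$
The right side tends to $M$ almost surely and is at most $M+Q_T$. Hence
$Q_T\licx M$. Since $Q_{[0]}(s)\dist Q_{[-s]}(0)$ and $Q_{[-s]}(0)\to Q(0)$ as
$s\to\infty$, Fatou's lemma yields $Q\licx M$. If the service times are
deterministic, SRPT never preempts and $D(s)=Q(s-1)$. Then $Q$ obeys Lindley's
recursion, so $Q\dist M$. This proves (ii).

The mean number of busy servers is $\lambda$, so
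\begin{equation}\label{eq:balance}
\E(Z-n)^-=n-\lambda\qquad\text{and}\qquad\E D=\E Z-\lambda=\E Q<\infty.
\end{equation}
Together with Lemmas \ref{lem:convex} and \ref{lem:D} this gives (i). By (i) and
Jensen's inequality, $\E Q=\E(Y-n+D)^+\ge\E(Y-n+\E Q)^+$. The function
$$
z-\E(Y-n+z)^+=n-\lambda-\E(n-Y-z)^+
$$
is negative at $0$, strictly increasing on $[0,n]$ and positive on $[n,\infty)$.
This gives (iii).
\end{pf}

We record one more consequence. For a stationary input $q$, monotonicity gives
$(\Psi q-D)^+\le\Psi(q\vee Q)-D$. By Lemma \ref{lem:convex} and
\eqref{eq:balance},
\begin{equation}\label{eq:contr}
\E(\Psi q(s)-D(s))^+\le\E(q(0)-Q(0))^+,\qquad s\in\R.
\end{equation}
This is the argument of Crandall and Tartar \cite{CT} that a monotone map which
conserves mass is a contraction.

\subsection{Limits of the Delay Map}\label{sec:maplim}

In this subsection and the next we assume \eqref{eq:HW} and \eqref{eq:mrl}, and
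$\Psi$ denotes the delay map of the $r$th system. We first choose delays
$c^r\to\xstar$. If $m=\infty$, the choice is immaterial and we take $c^r=r$. If
$0<m<\infty$, define $c^r$ by $rH(c^r)=1$. If $m=0$, let $\eta^r$ be the
supremum of $\mu(x)$ over all $x<\xstar$ with $rH(x)\le1$. Then $\eta^r\to0$,
and for large $r$ we define $c^r$ by $rH(c^r)=\sqrt{\eta^r}$. In this case
\begin{equation}\label{eq:c0}
rH(c^r)\to0\qquad\text{and}\qquad r\bar F(c^r)\ge(\eta^r)^{-1/2}\to\infty.
\end{equation}

The increments of $Y^r$ are those of a difference of two Poisson processes of
rate $r^2$, with points $T_j$ and $\sigma_j$. Hence $\{\Yhat^r\}$ is tight with
continuous limit points. The covariance function of $\Yhat^r$ is $H(|t|)$, so
the central limit theorem for Poisson counts gives
\begin{equation}\label{eq:clt}
\big(\Yhat^r(\cdot-ic^r)\big)_{i\ge0}\Rightarrow(G_i)_{i\ge0}.
\end{equation}

The next three lemmas treat the three cases. Fix $L\in\N$.

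\begin{lemma}\label{lem:light}
Let $m=0$ and $h>0$. For any inputs $q^r\le Lr$,
$$
\frac1r\Big(\inf_{[-h,0]}q^r-\Psi q^r(c^r)\Big)^+\to0\quad\text{in probability}.
$$
\end{lemma}

\begin{pf}
Let $k=\inf_{[-h,0]}q^r$ and use the smaller input $k1_{[-h,0]}$. On $[-h,0]$
the $k$ largest marks move at unit speed, so $K(t,t+c^r)\wedge k$ is
nondecreasing. Until it reaches $k$, it increases by one at each arrival with
$v_j>c^r$. By \eqref{eq:KY} at $t=0$,
$$
\Psi q^r(c^r)\ge\big(k\wedge\#\{j:-h<T_j\le0,\ v_j>c^r\}\big)-Y^r(0,c^r).
$$
The two counts on the right are Poisson with means $hr^2\bar F(c^r)$ and
$r^2H(c^r)$. Now use \eqref{eq:c0}.
\end{pf}

\begin{lemma}\label{lem:exp}
Let $0<m<\infty$, and let $\mathcal F_L$ be the set of measurable
$f:\R\to[0,L]$ that vanish outside $[-L,L]$.
\begin{enumerate}
\item[(i)] For $f\in\mathcal F_L$, the function $V_f$ is differentiable and
$0\le\Psi_mf\le\sup f$. The map $f\mapsto\Psi_mf(0)$ is monotone and uniformly
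continuous for the $L^1$ norm on $\mathcal F_L$.
\item[(ii)] There are random variables $\epsilon^r\to0$ in probability such that
$$
|r^{-1}\Psi(\lfloor rf\rfloor)(c^r)-\Psi_mf(0)|\le\epsilon^r
\quad\text{for all }f\in\mathcal F_L.
$$
\item[(iii)] For every stationary process $f\ge0$, $\E\Psi_mf(0)\ge\E f(0)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Setting a control to zero off the support of $f$ can only decrease $J$. So for
$f\in\mathcal F_L$ we may restrict to controls that vanish outside $[-L,L]$. Put
\begin{align*}
U_f(s)&=\inf_a\Big\{\int(1-a)f+\int_{-\infty}^Le^{(t-s+\bar a(t))/m}\,dt\Big\}\\
&=\int f-V_f(s)+me^{(L-s)/m}.
\end{align*}
The expression in braces is jointly convex in $(a,s)$, so $U_f$ is convex. For
$|s|\le1$, its second derivative in $s$ is bounded by a constant $C$ depending
only on $L$ and $m$. So $U_f(s)-Cs^2/2$ is concave on $[-1,1]$, and $U_f$ is
differentiable at $0$. Since $L$ is arbitrary and \eqref{eq:V} commutes with
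shifts, $V_f$ is differentiable everywhere and locally Lipschitz. Difference
quotients with step $\sqrt\delta$ also give the following fact.
\begin{quote}
$(*)$ If a convex function is within $\delta\le1$ of $U_f$ on $[-1,1]$, then its
one-sided derivatives at $0$ are within $(C+2)\sqrt\delta$ of $U_f'(0)$.
\end{quote}
Since $|U_f-U_g|\le\int|f-g|$, this proves the continuity in (i).

We have $rH(c^r+y)=\exp(-\int_{c^r}^{c^r+y}dx/\mu(x))\to e^{-y/m}$. For large
$r$ and $y$ bounded below, this quantity is at most a constant times
$e^{-y/(2m)}$. So for fixed $a$ and $s$, the variable
$$
\frac1r\sum_{T_j\le L}\big(\sigma_j-c^r-s+\bar a(T_j)\big)^+
$$
has variance $O(1/r)$, and its mean is
$$
r\int_{-\infty}^LH(c^r+s-t-\bar a(t))\,dt\to\int_{-\infty}^Le^{(t-s+\bar a(t))/m}\,dt.
$$
The functions $\bar a-s$ with $|s|\le1$ form a totally bounded set in the
supremum norm. The sum is monotone in this function, and the limit is uniformly
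continuous in it. By bracketing, the convergence in probability is uniform in
$a$ and $|s|\le1$.

By Lemma \ref{lem:var} for the input $\lfloor rf\rfloor$, it follows that
$r^{-1}U(L,c^r+s)-U_f(s)\to0$ in probability, uniformly in $f\in\mathcal F_L$
and $|s|\le1$. The function $U(L,\cdot)$ is convex, with right derivative
$-K(L,\cdot)$. So $(*)$ gives, uniformly in $f$,
$$
r^{-1}K(L,c^r)\to-U_f'(0)=\Psi_mf(0)+e^{L/m}.
$$
Subtracting $r^{-1}Y^r(L,c^r)\to e^{L/m}$ proves (ii). Through (ii), the
monotonicity and bounds in (i) are inherited from $\Psi$.

For (iii) we may assume that $f$ is bounded by a constant $e^{c/m}$ with $c>0$.
Let $g=f1_{[0,T]}$. From $e^x-1\ge x$ we get
\begin{equation}\label{eq:J}
J(a)\ge\int a(u)e^{u/m}\,du,
\end{equation}
so $V_g(-c)=0$. A direct computation gives $J(1_{[0,T]})=Te^{T/m}$, so
$V_g(T+c)\ge\int g-Te^{-c/m}$. Since $\Psi_mf\ge V_g'$,
$$
(T+2c)\,\E\Psi_mf(0)\ge T\big(\E f(0)-e^{-c/m}\big).
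$$
Divide by $T$, and let $T\to\infty$ and then $c\to\infty$.
\end{pf}

\begin{lemma}\label{lem:heavy}
Let $m=\infty$. Let $q^r(t)=g^r(Y^r(t))$, where $g^r$ takes integer values in
$[0,Lr]$ and $g^r(0)=0$. Then $\E\Psi q^r(0)=\E q^r(0)$ and
$\Var\Psi q^r(0)=o(r^2)$.
\end{lemma}

\begin{pf}
We omit the superscript $r$. First we construct marks for the whole input $q$.
For the input $q1_{[t_0,\infty)}$, the mark inserted by job $j$ is, at time $t$,
at most $\sigma_j+\int_{T_j}^t1_{\{q>0\}}$. We have $\P(q(0)=0)>0$, and
$v_j=o(|T_j|)$ almost surely because $\nu$ has finite mean. By the ergodic
theorem, the bound tends to $-\infty$ as $T_j\to-\infty$. So as $t_0\to-\infty$
the marks increase to finite limits $d_k(t)$, with $K(t,s)$ finite. The limits
obey the same dynamics, and $w_k(t)=d_k(t)-t$ is stationary. In particular
$d_k(-\infty)=-\infty$. Hence \eqref{eq:KY} and \eqref{eq:change} hold for these
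marks. Exchanging the suprema over $t$ and $t_0$ gives
$\Psi q=\sum_{k\le Lr}\xi_k$.

Let $\tau_k(s)=\inf\{t:d_k(t)>s\}$, and abbreviate $\tau_k=\tau_k(0)$ and
$\xi_k=\xi_k(0)$. Since $\P(d_k(t)>0)=\P(w_k(0)>-t)$, we have
$-\tau_k\dist w_k(0)$. Also $\tau_k(d_k(t))=t$ for almost every $t$ with
$k\le q(t)$. For measurable $h\ge0$, apply \eqref{eq:change} to
$g(s)=1_{[0,1]}(s)h(s-\tau_k(s))$ and take expectations. By stationarity,
\begin{equation}\label{eq:palm}
\E[h(-\tau_k)\xi_k]=\E[h(w_k(0))1_{\{k\le q(0)\}}].
\end{equation}
Taking $h=1$ and summing over $k$ proves the claim about the mean.

Now let $h(x)=(\lambda H(x))\wedge Lr$, and let $k\le Lr$. The number of $i<k$
with $\xi_i=0$ lies between $Y(\tau_k-,0)$ and $Y(\tau_k,0)$. These differ by at
most one, so $Y(\tau_k,0)\le k$. We can write $Y(t,0)=P(\lambda H(-t))$ for a
unit rate Poisson process $P$. It follows that
$$
\Big|\sum_{i<k}\xi_i-(k-1)+h(-\tau_k)\Big|\le1+\sup_{y\le Lr}|P(y)-y|.
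$$
(If $\lambda H(-\tau_k)>Lr$, use $P(Lr)\le Y(\tau_k,0)\le Lr$.) The right side
has mean $O(\sqrt r)$. Expanding the variance of $\sum_k\xi_k$ and using
\eqref{eq:palm}, we get
\begin{equation}\label{eq:varbound}
\Var\Psi q(0)\le O(r^{3/2})
+2\sum_{k\le Lr}\big|\Cov\big(h(w_k(0)),1_{\{k\le q(0)\}}\big)\big|.
\end{equation}

The function $h$ is nonincreasing, and it is Lipschitz with constant
$$
\delta^r=\frac{Lr}{\inf\{\mu(x):H(x)\le L/r\}}=o(r).
$$
Since $w_k(t)\ge w_k(0)-t$ for $t\ge0$, the difference $h(w_k(t))-h(w_k(0))$ is
at most $t\delta^r$. It has mean zero, so its absolute mean is at most
$2t\delta^r$. Shift the covariance in \eqref{eq:varbound} to time $t$, replace
$h(w_k(t))$ by $h(w_k(0))$, and average over $t\in[0,T]$. By the Cauchy--Schwarz
inequality and \eqref{eq:cov}, its absolute value is at most
$$
2T\delta^r+Lr\Big(\Var\frac1T\int_0^T1_{\{k\le q(t)\}}\,dt\Big)^{1/2}
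\le2T\delta^r+Lr\Big(\frac2T\int_0^TH\Big)^{1/2}.
$$
Insert this in \eqref{eq:varbound}, divide by $r^2$, and let $r\to\infty$ and
then $T\to\infty$.
\end{pf}

\subsection{Proof of the Limit Theorem}\label{sec:main}

We first show that $\Dhat^r$ is asymptotically at least $D^*$. The identity
\eqref{eq:balance} for the mean number of idle servers then forces equality.

\medskip
\begin{pf}[Proof of Theorem \ref{thm:limit}]
By Theorem \ref{thm:dec} and \eqref{eq:tail}, every moment of $\Dhat^r(0)$, and
hence of $\Zhat^r(0)$, is bounded in $r$. So convergence of moments will follow
from convergence in distribution. The limit of $\E Q^r/r$ then follows from
\eqref{eq:balance}.

\smallskip
{\em The lower bound.} Let $D^{k,L}$ be the process $D_0^k$ obtained from
\eqref{eq:rec} with $\Psi_m^L$ in place of $\Psi_m$. If $f_L\uparrow f$, then
$\Psi_m^Lf_L\uparrow\Psi_mf$; for $0<m<\infty$ this follows from Lemma
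\ref{lem:exp}(i). By induction, $D^{k,L}\uparrow D_0^k$ as $L\to\infty$. Thus
$D^*=\sup_{k,L}D^{k,L}$.

In the $r$th system, define stationary processes by $\Dtil^{r,0,L}=0$ and
$$
f^{r,k}=(\Yhat^r-\beta+\Dtil^{r,k,L})^+\wedge L,\qquad
\Dtil^{r,k+1,L}(t)=\Psi_m^Lf^{r,k}(t-c^r).
$$
They take values in $[0,L]$. For $m<\infty$, the map $\Psi_m^L$ is continuous
for locally uniform convergence. For $m=\infty$, the $\Dtil^{r,k,L}$ are
constants, and they converge by induction on $k$. In either case \eqref{eq:clt}
gives, jointly in $k$ and $L$,
\begin{equation}\label{eq:joint}
(\Yhat^r,\Dtil^{r,k,L})\Rightarrow(G_0,D^{k,L}).
\end{equation}
We claim that for all $k$ and $L$,
\begin{equation}\label{eq:lower}
\E\big(\Dtil^{r,k,L}(0)-\Dhat^r(0)\big)^+\to0.
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and let
$q^r=\lfloor rf^{r,k}\rfloor$. Since $Q^r/r=(\Yhat^r-\beta^r+\Dhat^r)^+$, we
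have $\E(q^r-Q^r)^+=o(r)$. By \eqref{eq:contr},
$$
\E\big(r^{-1}\Psi q^r(c^r)-\Dhat^r(c^r)\big)^+\to0.
$$
We also have
$$
\E\big(\Psi_m^Lf^{r,k}(0)-r^{-1}\Psi q^r(c^r)\big)^+\to0.
$$
For $m=0$ this follows from Lemma \ref{lem:light} on letting $h\downarrow0$,
because $f^{r,k}$ converges to a continuous process. For $0<m<\infty$ it follows
from monotonicity and Lemma \ref{lem:exp}(ii), applied to $f^{r,k}1_{[-L,L]}$.
For $m=\infty$ it follows from Lemma \ref{lem:heavy}, which applies once $r>L$.
Adding the last two displays and using stationarity proves \eqref{eq:lower} for
$k+1$.

\smallskip
{\em Identification of the limit.} By \eqref{eq:joint}, \eqref{eq:lower} and
monotone convergence, $\E D^*(0)<\infty$. The inequality
$\E\Psi_mf(0)\ge\E f(0)$ is trivial for $m\in\{0,\infty\}$ and is Lemma
\ref{lem:exp}(iii) otherwise. Applying it in \eqref{eq:rec} and letting
$k\to\infty$ gives $\E D^*(0)\ge\E Z^*(0)^+$. As $\E Z^*(0)=\E D^*(0)-\beta$, and
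$G_0(0)$ is independent of $D^*(0)$,
\begin{equation}\label{eq:idle1}
\E\,\ell(D^*(0)-\beta)=\E Z^*(0)^-\le\beta.
\end{equation}

Fix times $t_1,\dots,t_p$. Every subsequence has a further subsequence along
which $(\Yhat^r(t_i),\Dtil^{r,k,L}(t_i),\Dhat^r(t_i))$ converges in
distribution, jointly in $i$, $k$ and $L$, to a limit
$(G_0(t_i),D^{k,L}(t_i),\Delta_i)$. By \eqref{eq:lower}, $\Delta_i\ge D^*(t_i)$.
By Theorem \ref{thm:dec}(i), $\Delta_i$ is independent of $G_0(t_i)$. By
\eqref{eq:balance}, $\E\Zhat^r(t_i)^-=\beta^r$, and so
\begin{equation}\label{eq:idle2}
\E\,\ell(\Delta_i-\beta)=\beta.
\end{equation}
Since $\ell$ is strictly decreasing, \eqref{eq:idle1} and \eqref{eq:idle2} force
$\Delta_i=D^*(t_i)$ almost surely. This proves the convergence, and it shows
that equality holds in \eqref{eq:idle1}.

\smallskip
{\em The strict inequalities.} Let $0<m<\infty$, and recall that
$D^*\ge\Psi_m((G_1-\beta)^+)$. For a constant $z>0$, Lemma \ref{lem:exp}(iii)
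gives an $L$ with $\Psi_m^Lz(0)>z/2$. The event that $G_1\ge\beta+z$ on $[-L,L]$
has positive probability. Indeed, on this interval $G_1$ is the normal variable
$\int_{-L}^LG_1$ times a strictly positive continuous function, plus an
independent continuous process. So $D^*(0)$ is unbounded and in particular not
constant. By strict convexity,
$\ell(\E D^*(0)-\beta)<\E\,\ell(D^*(0)-\beta)=\beta$. That is,
$\E D^*(0)>\varphi_\infty(\beta)$.

Let $M^*=\sup_{k\ge0}\sum_{i=1}^k(N_i-\beta)$. The convergence just proved,
applied to deterministic service times, shows that $M^r/r\Rightarrow M^*$ with
all moments and that $\E\,\ell(M^*-\beta)=\beta$. By Theorem \ref{thm:dec},
$D^*(0)\licx M^*$. Suppose that the means were equal. Then
\begin{align*}
0&=\E\,\ell(M^*-\beta)-\E\,\ell(D^*(0)-\beta)\\
&=\int_0^\infty\ell''(c-\beta)\big[\E(M^*-c)^+-\E(D^*(0)-c)^+\big]\,dc,
\end{align*}
and since $\ell''>0$ this gives $D^*(0)\dist M^*$. Now $\P(M^*=0)>0$, so it is
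enough to show that $D^*(0)>0$ almost surely.

The process $G_1$ is ergodic because its covariance tends to zero. So almost
surely, for some $L$, the function $f=((G_1-\beta)^+\wedge L)1_{[-L,L]}$ exceeds
one on an interval $I\subset(-\infty,0)$. Since
$J(\epsilon1_I)=\epsilon\int_Ie^{u/m}du+O(\epsilon^2)$, we get $V_f(0)>0$. By
\eqref{eq:V}, $V_f(s)$ is a convex function of $e^{-s/m}$, and by \eqref{eq:J}
it vanishes when $e^{-s/m}$ is large. Hence $D^*(0)\ge V_f'(0)>0$.
\end{pf}

\subsection{Proof of the Optimality Theorem}\label{sec:opt}

The last assertion of Theorem \ref{thm:opt} follows from the upper bound and
Theorem \ref{thm:limit}, which in particular gives $\varphi_\infty<\varphi_0$.
We omit the superscript $r$.

\medskip
\begin{pf}[Proof of the lower bound]
Consider a policy with finite cost. By Little's law all jobs are completed, so
the mean unused capacity during $[0,1]$ is $n-\lambda$. The work done during
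$[0,1]$ is at most $A_0+A_1$. Here $A_0$ is the sum of $w\wedge1$ over the
residual service times $w$ at time $0$, and
$A_1=\sum_{0<T_j\le1}v_j\wedge(1-T_j)$. These two variables are independent.
Since no job is served faster than rate one, $A_0+A_1\le\int_0^1Z$. By Jensen's
inequality,
$$
n-\lambda\ge\E(n-A_0-A_1)^+\ge\E\big(n-\E Z-(A_1-\E A_1)\big)^+.
$$
Also $(A_1-\E A_1)/r\Rightarrow\gamma N$. So if $(\E Z-\lambda)/r\to z<\infty$
along a sequence of systems and policies, then
$\beta\ge\gamma\,\ell((z-\beta)/\gamma)$. This is the same as
$z\ge\gamma\,\varphi_\infty(\beta/\gamma)$.
\end{pf}

For the upper bound we let a pool of very long jobs, at all stages of service,
absorb the fluctuations. Two-class priority rules with a large threshold were
studied for one server by Chen and Dong \cite{CD}.

\medskip
\begin{pf}[Proof of the upper bound]
Fix $z>\varphi_\infty(\beta)$, and define $\epsilon>0$ by
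$5\epsilon=z-\E(N-\beta+z)^+$. Fix $\kappa>0$. Choose a threshold $x=x^r$ and
call a job {\em long} if $v_j>x$ and {\em short} if $v_j<x$, randomizing when
$v_j=x$, in such a way that the long jobs have offered load $\kappa r$. Since
$\xstar=\infty$, we have $x\to\infty$. Let $\bar v\ge x$ be the mean service
time of a long job.

\smallskip
{\em The policy.} Short jobs have preemptive priority and are served by SRPT on
the $n$ servers. Denote their processes by $Y'$, $D'$ and $Q'$. By Theorem
\ref{thm:dec} and \eqref{eq:tail}, for large $r$,
\begin{equation}\label{eq:short}
\E Q'\le r/\kappa\qquad\text{and}\qquad\E(Q')^2\le2r^2/\kappa^2.
\end{equation}
The short jobs occupy $B=Y'+D'-Q'$ servers. Let $b=\lceil(\kappa+z)r\rceil$ and
$g(y)=b\wedge(n-y)$. Divide the capacity $C(t)=g(B(t))$ equally among $b$
virtual servers, each of which then has speed $C(t)/b\le1$.

Long jobs first wait at a gate, in order of arrival. Let
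$\theta=(\kappa+\epsilon)/(\kappa+2\epsilon)$. The gate opens at the points of a
process that, given the arrivals, is Poisson with rate $\theta C(t)/\bar v$.
Each opening admits one job to the virtual servers, which use SRPT. If no job is
at the gate, a fictitious long job with an independent service time is admitted
instead.

On the clock $\int C(t)\,dt/b$, the virtual servers form an M/G/$b$ queue with
traffic intensity $\theta$, independent of the short jobs. By Theorem
\ref{thm:dec} and \eqref{eq:tail}, it holds at most $b+\theta/(1-\theta)$ jobs
on average. So if $\Gamma$ is the number of jobs at the gate, the cost is at
most
\begin{equation}\label{eq:cost}
zr+\E Q'+\E\Gamma+O(1).
\end{equation}

\smallskip
{\em The gate.} The stationary number at the gate is
$$
\Gamma=\sup_{t\ge0}\Big[P_1\Big(\frac{\kappa rt}{\bar v}\Big)
-P_2\Big(\frac\theta{\bar v}\int_{-t}^0C\Big)\Big],
$$
where $P_1$ and $P_2$ are unit rate Poisson processes. Let
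$$
R=\sup_{t\ge0}\Big[(\kappa+2\epsilon)rt-\int_{-t}^0C\Big].
$$
Then $\theta\int_{-t}^0C\ge(\kappa+\epsilon)rt-R$, and therefore
$$
\Gamma\le\sup_{u\ge0}\Big[P_1(u)-\frac{\kappa+\epsilon/2}{\kappa}\,u\Big]
+\sup_{u\ge0}\Big[\frac{\kappa+\epsilon/2}{\kappa+\epsilon}\,u-P_2(u)\Big]
+\frac R{\bar v}.
$$
The two suprema have finite means that do not depend on $r$. So
$\E\Gamma\le O(1)+\E R/x$.

We have $C\ge g(Y')-D'+Q'$. If $B\ge Y'$, this holds because $g$ is
$1$-Lipschitz. Otherwise $B=n<Y'$ and both sides are zero. A short job that
waits at time $u$ has its mark in $(u,u+x]$, so \eqref{eq:change} gives
$\int_{-t}^0D'\le\int_{-t-x}^0Q'$. Finally,
$$
\frac{\E g(Y')}r\to\E\big[(\kappa+z)\wedge(\kappa+\beta-N)\big]=\kappa+5\epsilon.
$$
For large $r$ these three facts give $R\le R_1+R_2$, where
\begin{align*}
R_1&=\sup_{t\ge0}\Big[\int_{-t}^0\big(\E g(Y')-g(Y'(u))\big)\,du-\epsilon rt\Big],\\
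R_2&=\sup_{t\ge0}\Big[\int_{-t-x}^{-t}Q'(u)\,du-\epsilon rt\Big].
\end{align*}

To bound $R_2$, split the range of $t$ into the intervals $[ix,(i+1)x]$ and use
Jensen's inequality. With \eqref{eq:short} this gives
$$
\frac{\E R_2}{x}\le\sum_{i\ge0}\E(2Q'-\epsilon ri)^+
\le2\E Q'+\frac{2\E(Q')^2}{\epsilon r}
\le r\Big(\frac2\kappa+\frac4{\epsilon\kappa^2}\Big).
$$

To bound $R_1$, fix $p\in\N$. The integrand in $R_1$ is at least $-b$, so
restricting $t$ to multiples of $x/p$ lowers the supremum by at most
$(b+\epsilon r)x/p$. Let $\zeta_i$ be the integral over the $i$th interval of
length $x/p$. It has mean zero. By \eqref{eq:cov} for the short jobs, the
covariance of $g(Y')$ at lag $u\ge0$ is at most $r^2H(u)$. Since $x\to\infty$,
it follows that $\Var\zeta_i=o(r^2x^2)$. Moreover $Y'(u)$ depends only on the
arrivals in $[u-x,u]$, so the $\zeta_i$ with $i$ in a given residue class modulo
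$p+1$ are independent and identically distributed. Kingman's bound for each
class gives
$$
\E R_1\le\frac{(b+\epsilon r)x}p+(p+1)\frac{\Var\zeta_1}{2\epsilon rx/p}
=\frac{(b+\epsilon r)x}p+o(rx).
$$
Since $p$ is arbitrary, $\E R_1=o(rx)$.

In particular $\Gamma$ is finite, so the policy has a stationary regime. By
\eqref{eq:short} and \eqref{eq:cost},
$$
\limsup_{r\to\infty}\frac{{\rm OPT}^r}r\le z+\frac3\kappa+\frac4{\epsilon\kappa^2}.
$$
Let $\kappa\to\infty$ and then $z\downarrow\varphi_\infty(\beta)$.
\end{pf}

\end{document}
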